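\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\indeg}{\operatorname{indeg}}
\newcommand{\head}{\operatorname{head}}

\begin{document}

\title{Break divisors on tropical curves and shortest path trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a metric graph of genus $g$, each divisor class of degree $g$ contains
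exactly one break divisor. This theorem is due to Mikhalkin and Zharkov; An,
Baker, Kuperberg, and Shokrieh gave a combinatorial proof and an integral
version. We give a short, self-contained proof of both versions at once.
After minimizing a sum of squares over certain integer labelings of the
edges, we read the break divisor off a shortest path tree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a compact connected metric graph of genus $g$, and let $G$ be
a model for $\Gamma$. A spanning tree $T$ of $G$ omits exactly $g$ edges.
Choosing a point $p_e$ on each omitted edge $e$, endpoints allowed, we obtain
an effective divisor
\begin{equation}\label{eq:break}
\sum_{e\notin T}(p_e)
\end{equation}
of degree $g$. The divisors obtained in this way are the \emph{break
divisors} of $\Gamma$. The purpose of this paper is to give a simple proof of
the following theorem, which comes from the work of Mikhalkin and Zharkov
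\cite{MZ} and is stated explicitly by An, Baker, Kuperberg, and Shokrieh
\cite[Theorem~1.1]{ABKS}.

\begin{theorem}\label{thm:main}
Each linear equivalence class of degree $g$ on $\Gamma$ contains exactly one
break divisor.
\end{theorem}

We also obtain the two companion statements
\cite[Theorems~1.2 and~1.3]{ABKS}. To an orientation $\cO$ of a model of
$\Gamma$ one attaches the divisor $D_\cO=\sum_v(\indeg_\cO(v)-1)(v)$. This
divisor is called \emph{$q$-orientable} if $\cO$ can be chosen so that every
point of $\Gamma$ is reachable from the point $q$ by a directed path.

\begin{theorem}\label{thm:orient}
For any $q\in\Gamma$, each linear equivalence class of degree $g-1$ on
$\Gamma$ contains exactly one $q$-orientable divisor.
\end{theorem}

\begin{theorem}\label{thm:integral}
If all edges of $G$ have length $1$, then each linear equivalence class of
degree $g$ on the finite graph $G$ contains exactly one break divisor
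supported on the vertices.
\end{theorem}

The difficulty in these theorems lies in existence. Mikhalkin and Zharkov
obtain it from tropical Jacobi inversion, which they prove by applying a
residue formula to the theta function. The proof in \cite{ABKS} uses
submodularity and Hakimi's criterion for orientability to run two chip-firing
procedures, shows that both terminate, and then adapts both to metric graphs.
Backman \cite{Backman} treats finite graphs by reversing paths and cuts in
orientations. Gross, Shokrieh, and T\'othm\'er\'esz \cite{GST} characterize
break divisors by inequalities indexed by subsets of $\Gamma$, and apply
submodularity directly on $\Gamma$. There are also generalizations in terms
of stability conditions; see \cite{AP,CPS}.

\medskip

Our proof needs no Jacobian, no criterion for recognizing break divisors or
orientable divisors, and no chip-firing procedure. Let $D$ be a divisor of
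degree $g$ supported on the vertices of $G$, and fix a vertex $q$.
\begin{enumerate}
\item Label the two directions of each edge with integers adding up to $1$,
so that the labels leaving each vertex $v\ne q$ add up to $D(v)+1$. Choose
such a labeling with the least sum of squares, weighted by length.
\item Let a directed edge cost its length times its label, and take a tree
$T$ of cheapest paths from $q$.
\end{enumerate}
Reaching a vertex $v$ through an edge $e\notin T$ costs some amount $t\geq0$
more than reaching it in $T$. Put $p_e$ on $e$ at distance $t$ from $v$. Then
\eqref{eq:break} is equivalent to $D$. Real edge lengths require no extra
work, and when the lengths are integers so are all the numbers involved.

\begin{example}
Join two vertices $q$ and $v$ by three edges of lengths $2,3,5$, and let
$D=5(v)-3(q)$. The optimal labels are $3,2,1$ leaving $v$ and $-2,-1,0$
leaving $q$. The three ways from $q$ to $v$ cost $-4,-3,0$, so $T$ is the
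first edge. The break divisor equivalent to $D$ has one point on each of the
other two edges, at distances $1$ and $4$ from $v$.
\end{example}

Several of the ideas are borrowed. Step (1) minimizes a quadratic function on
a translate of the cycle lattice. Such a minimization defines the tropical
theta function of \cite{MZ}, and it underlies the Voronoi decompositions in
\cite{OS,BHN,Amini}. That an optimal flow has no negative cycle, and hence
has shortest path potentials, is a standard argument in the theory of minimum
cost flows \cite[Chapters~9 and~14]{AMO}; see \cite{MPSV,Trabelsi} for recent
work with quadratic costs. Our uniqueness proof is the maximum principle
argument of \cite[\S4.1]{ABKS} and \cite{GST}, written as a count of tree
edges. What appears to be new is the observation that the shortest path tree
in step (2) directly exhibits the break divisor.

\medskip

The proofs of Theorems~\ref{thm:main}--\ref{thm:integral} occupy
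Sections~\ref{sec:trees} and~\ref{sec:existence} and quote no outside result.
In Section~\ref{sec:matrixtree} we recall how the volume proof of the dual
Matrix-Tree Theorem in \cite{ABKS} follows.

\section{Definitions and background}

\subsection{Metric graphs}

Let $G=(V,E)$ be a finite connected graph, with multiple edges allowed but no
loops, and with a length $\ell(e)>0$ for each edge. Gluing closed intervals
of these lengths gives a \emph{metric graph} $\Gamma$ of \emph{genus}
$g=|E|-|V|+1$, and $G$ is a \emph{model} for $\Gamma$. By subdividing edges
we can make any finite set of points into vertices. Any two models have a
common subdivision.

An \emph{arc} $a$ is an edge together with a direction. We write $a^-$ for
its tail, $a^+$ for its head, $\ell(a)$ for its length, and $\bar a$ for the
opposite arc. If every vertex can be reached from a vertex $q$ using a given
set of arcs, then that set contains a spanning tree $T$ directed away from
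$q$: grow $T$ from $q$ one arc at a time. In such a tree each vertex other
than $q$ is entered exactly once, so we have an equality of formal sums
\begin{equation}\label{eq:heads}
\sum_{e\in T}(\head e)=\sum_{v\in V}(v)-(q).
\end{equation}

\subsection{Divisors and linear equivalence}

A \emph{divisor} is a finite formal sum $D=\sum_{p\in\Gamma}D(p)(p)$ with
integer coefficients. For $A\subseteq\Gamma$ we put
$D(A)=\sum_{p\in A}D(p)$; the \emph{degree} of $D$ is $D(\Gamma)$.

Let $R(\Gamma)$ be the group of continuous piecewise affine functions
$\Gamma\to\RR$ with integer slopes. For $f\in R(\Gamma)$, the coefficient of
$(p)$ in the divisor $\Delta(f)$ is the sum of the incoming slopes of $f$ at
$p$. Equivalently, cut the edges into segments on which $f$ is affine; then a
segment from $x$ to $y$ with slope $n$ contributes $n\bigl((y)-(x)\bigr)$ to
$\Delta(f)$. Two divisors are \emph{linearly equivalent} if they differ by
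some $\Delta(f)$.

When all lengths are $1$, a divisor \emph{on $G$} is one supported on $V$.
Linear equivalence \emph{on $G$} uses only those $f$ that are affine on each
edge and integer-valued on $V$.

\section{Spanning trees and divisors}\label{sec:trees}

\subsection{Models and orientations}

The two elementary facts in this subsection are from \cite{ABKS}. We include
proofs.

\begin{lemma}\label{lem:model}
All models for $\Gamma$ give the same set of break divisors.
\end{lemma}

\begin{proof}
It suffices to subdivide one edge $e$ into $e'$ and $e''$. The new spanning
trees containing both $e'$ and $e''$ correspond to the old ones containing
$e$. The other new spanning trees are $T\cup\{e'\}$ and $T\cup\{e''\}$, where
$T$ is an old one omitting $e$. To choose a point on $e$ is to choose one on
$e''$ or on $e'$, so the divisors \eqref{eq:break} are unchanged.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:orient}.

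\begin{lemma}\label{lem:orient}
A divisor $B$ is a break divisor if and only if $B-(q)$ is $q$-orientable.
\end{lemma}

\begin{proof}
Use models in which $q$ is a vertex. An orientation $\cO$ reaches every point
from $q$ exactly when it contains a spanning tree $T$ directed away from $q$.
In that case \eqref{eq:heads} gives
$D_\cO+(q)=\sum_{e\notin T}(\head e)$, which is a break divisor. Conversely,
write a break divisor $B$ in the form \eqref{eq:break} on a model whose
vertex set contains its support. Directing $T$ away from $q$, and each
$e\notin T$ toward $p_e$, gives such an orientation with $D_\cO+(q)=B$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Linearly equivalent break divisors are equal.
\end{proposition}

\begin{proof}
Let $B$ and $B'$ be break divisors with $B-B'=\Delta(f)$. Choose a model in
which both are supported on $V$, so that $f$ is affine on each edge. By
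Lemma~\ref{lem:model}, they arise from spanning trees $T$ and $T'$ of this
model. Let $A$ be the set of vertices where $f$ is largest. If $A=V$, then
$f$ is constant and $B=B'$. So suppose that $A\neq V$.

Say that $m$ edges have both ends in $A$ and $k$ edges have exactly one. Then
$f$ is constant on the former and enters $A$ with slope at least $1$ on the
latter, so
\[
B(A)-B'(A)\geq k.
\]
Root $T$ at a vertex outside $A$. Each vertex of $A$ has its own edge to its
parent, so $T$ contains at least $|A|$ of the $m+k$ edges meeting $A$. On the
other hand, $T'$ has no cycle, so it contains at most $|A|-1$ of the $m$
edges with both ends in $A$. Hence
\[
B(A)\leq m+k-|A|
\qquad\text{and}\qquad
B'(A)\geq m-|A|+1.
\]
Thus $B(A)-B'(A)\leq k-1$, a contradiction.
\end{proof}

\section{Shortest paths and divisors}\label{sec:existence}

\subsection{Virtual orientations}

Fix a model $G$. A \emph{virtual orientation} is an integer-valued function
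$s$ on the arcs with
\[
s(a)+s(\bar a)=1\qquad\text{for every arc } a.
\]
Its divisor is
\[
D_s=\sum_a s(a)\,(a^-)-\sum_{v\in V}(v),
\]
which has degree $|E|-|V|=g-1$. For example, an ordinary orientation $\cO$
gives a virtual one with $D_s=D_\cO$: set $s=0$ on the arcs of $\cO$ and
$s=1$ on their opposites. The \emph{cost} of an arc is $c(a)=\ell(a)s(a)$,
and the cost of a walk is the sum of the costs of its arcs.

\begin{lemma}\label{lem:cycles}
Every divisor of degree $g-1$ supported on $V$ equals $D_s$ for some virtual
orientation $s$ in which no closed walk has negative cost.
\end{lemma}

\begin{proof}
To \emph{push} along an arc $a$ is to increase $s(a)$ by $1$ and decrease
$s(\bar a)$ by $1$. This adds $(a^-)-(a^+)$ to $D_s$. As $G$ is connected,
pushes lead from any virtual orientation to one with the required divisor.
Among those with this divisor, choose $s$ to minimize
\[
\cE(s)=\sum_a\ell(a)\,s(a)^2 .
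\]
A minimum exists because only finitely many $s$ have $\cE(s)$ below a given
bound. A push along $a$ changes $\cE$ by
\[
\ell(a)\bigl(2s(a)+1-2s(\bar a)+1\bigr)=4c(a).
\]
Pushing along all arcs of a directed cycle with distinct edges preserves
$D_s$ and changes $\cE$ by four times the cost of the cycle. That cost is
therefore nonnegative. Any closed walk decomposes into such cycles and pairs
$a,\bar a$, and a pair costs $\ell(a)>0$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
For every divisor $D$ of degree $g$ there is an $f\in R(\Gamma)$ such that
$D+\Delta(f)$ is a break divisor.
\end{proposition}

\begin{proof}
Take any model with $D$ supported on $V$, and any vertex $q$. Choose $s$ as
in Lemma~\ref{lem:cycles} with $D_s=D-(q)$.

\medskip
\emph{The tree.} For $v\in V$, let $f(v)$ be the least cost of a walk from
$q$ to $v$. This exists because deleting a closed subwalk never raises the
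cost, and there are finitely many paths. Define the \emph{slack} of an arc by
\[
t(a)=f(a^-)+c(a)-f(a^+).
\]
Appending $a$ to a cheapest walk to $a^-$ shows that $t(a)\geq0$. Initial
segments of a cheapest walk are again cheapest, so all its arcs have slack
$0$. The arcs of slack $0$ therefore contain a spanning tree $T$ directed
away from $q$.

\medskip
\emph{The points.} Let $e$ be an edge, with arcs $a$ and $\bar a$. Since
\begin{equation}\label{eq:slack}
t(a)+t(\bar a)=c(a)+c(\bar a)=\ell(e),
\end{equation}
there is a point $p_e$ on $e$ at distance $t(a)$ from $a^+$ and $t(\bar a)$
from $a^-$, measured along $e$. For $e\in T$, this point is the head of $e$.

\medskip
\emph{The function.} Extend $f$ over $e$ with slope $s(a)$ from $a^-$ to
$p_e$, and with slope $s(\bar a)$ from $a^+$ to $p_e$. The two pieces agree
at $p_e$, because
\[
s(a)\,t(\bar a)-s(\bar a)\,t(a)
=s(a)\,\ell(e)-t(a)
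=f(a^+)-f(a^-).
\]
So $f\in R(\Gamma)$. The edge $e$ contributes
\[
s(a)\bigl((p_e)-(a^-)\bigr)+s(\bar a)\bigl((p_e)-(a^+)\bigr)
=(p_e)-s(a)\,(a^-)-s(\bar a)\,(\bar a^-)
\]
to $\Delta(f)$; this is valid even if one piece has length zero. Summing over
the edges gives $D_s+\Delta(f)=\sum_{e\in E}(p_e)-\sum_{v\in V}(v)$. Now add
$(q)$ and use \eqref{eq:heads}:
\[
D+\Delta(f)=\sum_{e\in E}(p_e)-\sum_{e\in T}(\head e)=\sum_{e\notin T}(p_e).
\qedhere
\]
\end{proof}

Propositions~\ref{prop:unique} and~\ref{prop:exist} prove
Theorem~\ref{thm:main}. Theorem~\ref{thm:orient} follows by
Lemma~\ref{lem:orient}.

\subsection{Finite graphs}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $D$ be a divisor of degree $g$ on $G$, and carry out the construction
above on the model $G$ itself. The costs are integers, hence so are the
values $f(v)$ and the slacks. By \eqref{eq:slack}, the two slacks on each
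edge are $0$ and $1$. Thus every $p_e$ is a vertex and $f$ is affine on each
edge. The break divisor $D+\Delta(f)$ is therefore supported on $V$ and
equivalent to $D$ on $G$. It is unique by Proposition~\ref{prop:unique}.
\end{proof}

\section{Volumes and the dual Matrix-Tree Theorem}\label{sec:matrixtree}

For completeness we deduce \cite[Theorem~1.5 and Corollary~1.6]{ABKS}. The
argument is that of \cite{ABKS}, written in coordinates where the cells are
boxes.

Orient the edges of $G$, and give $1$-chains the inner product for which the
edges are orthogonal and $\langle e,e\rangle=\ell(e)$. Let $M$ be the Gram
matrix of a basis $z_1,\dots,z_g$ of $H_1(G,\ZZ)$. The flat torus
$\Jac(\Gamma)=H_1(G,\RR)/H_1(G,\ZZ)$ has volume $\sqrt{\det M}$ for any
choice of basis, and the coordinates $\langle\,\cdot\,,z_i\rangle$ identify
it with $\RR^g/M\ZZ^g$.

Write $\Pic^d(\Gamma)$ for the set of divisor classes of degree $d$. We use
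the tropical Abel--Jacobi theorem \cite{MZ,BF}: the rule
$\partial\gamma\mapsto(\langle\gamma,z_i\rangle)_{i}$, for integral
$1$-chains $\gamma$ on subdivisions of $G$, induces an isomorphism
$\Pic^0(\Gamma)\cong\RR^g/M\ZZ^g=\Jac(\Gamma)$. By translation,
$\Pic^g(\Gamma)$ becomes a flat torus as well. For a spanning tree $T$, let
$C_T\subseteq\Pic^g(\Gamma)$ be the set of classes of the divisors
\eqref{eq:break}, and put $w(T)=\prod_{e\notin T}\ell(e)$.

\begin{corollary}
The sets $C_T$ are the cells of a tiling of $\Pic^g(\Gamma)$ by
parallelotopes, and $\Vol(C_T)=w(T)/\sqrt{\det M}$. Consequently
$\det M=\sum_T w(T)$.
\end{corollary}

\begin{proof}
Let $e_1,\dots,e_g$ be the edges outside $T$, and take their fundamental
cycles as the basis $z_1,\dots,z_g$. Since $e_i$ occurs only in $z_i$, moving
$p_{e_i}$ along $e_i$ changes only the $i$-th coordinate, and at unit speed.
So $C_T$ is the image in $\RR^g/M\ZZ^g$ of a box with sides $\ell(e_i)$.

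If all the points $p_e$ are interior to their edges, then the divisor
\eqref{eq:break} determines $T$ and each $p_e$. By Theorem~\ref{thm:main},
the open boxes therefore embed in the torus with disjoint images, and the
closed boxes cover it. Hence $C_T$ occupies the fraction $w(T)/\det M$ of the
total volume $\sqrt{\det M}$, and these fractions add up to $1$.
\end{proof}

\end{document}
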